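\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\spn}{span}

\title{On the Number of Weights of Spanning Trees and Matroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the elements of a matroid carry weights from an abelian group, how many different weights must its bases have?
In 1990, Schrijver and Seymour conjectured a sharp lower bound that would extend Kneser's addition theorem from sumsets to spanning trees and, more generally, to matroid bases.
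The conjecture was known for some special groups and for parallel extensions of uniform matroids.
Our main result proves it for every abelian group and every matroid representable in characteristic zero, which settles the case of spanning trees.
We also prove it for every cyclic group and every matroid representable over any field.
Technically, we view the weights as the exponents of a determinantal generating polynomial, and bound their number by the rank of a linear map obtained by varying one column of the determinant.
The conjecture for arbitrary matroids remains open.
However, for arbitrary matroids we prove a statement that was one of its main algorithmic uses, in a stronger form: if $k$ weights are forbidden, then a cheapest basis of allowed weight, if there is one, can be found within $k$ exchanges of any cheapest basis.
This resolves the Proximity Conjecture of H\"orsch, Imolay, Mizutani, Oki and Schwarcz.
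\end{abstract}

\section{Introduction}

Combinatorial structures with a prescribed total weight appear in zero-sum Ramsey theory, in exact optimization problems, and in integer programming with congruence constraints \cite{FK92,CGM92,NNSZ23}.
A basic question in all of these areas is which total weights can occur.
We study this question for the bases of a matroid.

Let $\cM$ be a matroid of rank $r$ on the ground set $[m]=\{1,\ldots,m\}$, with rank function $\rk$.
Let $G$ be an abelian group and let $w:[m]\to G$ be a weight function.
We write $w(B)=\sum_{e\in B}w(e)$ and
\[
w(\cM)=\{w(B): B \text{ is a basis of } \cM\}.
\]
The following two examples motivate the study of this set.
\begin{itemize}
\item \emph{Sumsets:} If a basis consists of one element from each of $r$ disjoint parts, then $w(\cM)$ is a sumset $A_1+\cdots+A_r$.
Kneser's theorem \cite{Kneser53} says that it has at least $\sum_i|A_i|-r+1$ elements, unless it is invariant under a nonzero translation.
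\item \emph{Spanning trees:} If $\cM$ is the graphic matroid of a connected graph, then $w(\cM)$ is the set of weights of its spanning trees.
For $G=\Z_n$, this set determines which congruence constraints on a spanning tree can be met.
\end{itemize}
In their paper on spanning trees of different weights, Schrijver and Seymour \cite{SS90} proposed a common lower bound.
For $S\subseteq G$ let $\stab(S)=\{h\in G: h+S=S\}$; this is a finite subgroup when $S$ is finite and nonempty.
For $Q\subseteq G$ let $E_Q=w^{-1}(Q)$, and abbreviate $E_{\{g\}}$ to $E_g$.

\begin{conjecture}[Schrijver--Seymour; see also \cite{DGM09}]\label{conj:ss}
For all $\cM$, $G$ and $w$ as above, with $H=\stab(w(\cM))$,
\begin{equation}\label{eq:ss}
|w(\cM)|\;\geq\;|H|\Big(1-r+\sum_{Q\in G/H}\rk(E_Q)\Big).
\end{equation}
\end{conjecture}

Schrijver and Seymour proved this for groups of prime order.
DeVos, Goddyn and Mohar \cite{DGM09} proved it for matroids obtained from uniform matroids by adding parallel elements, and for the groups $\Z_{p^k}$ and $\Z_p\times\Z_q$ with $p,q$ prime.
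To our knowledge it has remained open even for spanning trees with weights in $\Z_{12}$.

A natural approach is to cover $w(\cM)$ by sumsets and to apply Kneser's theorem to each of them.
The difficulty is that different sumsets in the cover can be invariant under different subgroups, none of which stabilizes $w(\cM)$.
Our main contribution is a way around this difficulty for linear matroids.
We replace the finitely many sumsets by a family of vector spaces that depends polynomially on a parameter.
A generic member of this family is invariant only under symmetries shared by the whole of $w(\cM)$.

\subsection{Our Framework and Results}

We build on an idea that Celis, Deshpande, Kathuria, Straszak and Vishnoi \cite{CDKSV17} used for counting under budget constraints.
The generating polynomial of the bases of a regular matroid is a determinant.
After $z^{w(e)}$ is substituted for the variable of each element $e$, the coefficient of $z^g$ collects exactly the bases of weight $g$.
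They recover these coefficients by interpolation.
We use the determinant to show that many of the coefficients are nonzero.

Suppose that $\cM$ is represented by the rows $v_1,\ldots,v_m$ of a matrix $V\in\F^{m\times r}$, and let $Z$ be the diagonal matrix with entries $z^{w(e)}$.
For any $m\times r$ matrix $X$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:gen}
h_X(z)\;=\;\det(V^\top ZX)\;=\;\sum_{B \text{ basis}}\det(V_B)\det(X_B)\,z^{w(B)} .
\end{equation}
(Section~\ref{sec:linear} gives a meaning to $z^g$ for a general group.)
The polynomial of \cite{CDKSV17} is the case $X=V$.
If $X$ is allowed to vary, then the polynomials $h_X$ span a space of dimension exactly $|w(\cM)|$.
Since $h_X$ is linear in each column of $X$, this dimension can be bounded from below by the rank of a linear map.
This leads to our main theorem.

\begin{theorem}[Weights of Bases in Linear Matroids]\label{thm:main}
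Let $\cM$ be representable over a field $\F$, and let $G$ be an abelian group.
If $\F$ has characteristic $p>0$, assume that $G$ has no subgroup isomorphic to $\Z_p\times\Z_p$.
Then \eqref{eq:ss} holds for every weight function $w:[m]\to G$.
\end{theorem}

Thus Conjecture~\ref{conj:ss} holds for all groups when $\cM$ is graphic, cographic, regular, transversal, or representable over the real or complex numbers.
It also holds for all representable matroids when $G$ is cyclic.
For graphs the statement reads as follows.

\begin{corollary}[Spanning Trees]\label{cor:trees}
Consider a connected graph on $n$ vertices whose edges have weights in an abelian group $G$.
Let $S$ be the set of weights of its spanning trees and let $H=\stab(S)$.
For a coset $Q\in G/H$, let $\kappa(Q)$ be the number of components of the spanning subgraph formed by the edges with weight in $Q$.
Then
\[
|S|\;\geq\;|H|\Big(2-n+\sum_{Q\in G/H}\big(n-\kappa(Q)\big)\Big).
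\]
\end{corollary}

The proof of Theorem~\ref{thm:main} rests on the following statement about determinants, which we prove in Section~\ref{sec:det}.
It does not use Kneser's theorem, so we also obtain short proofs of that theorem and of the main theorem of \cite{DGM09}; see Section~\ref{sec:apps}.

\begin{theorem}[Dimension of a Space of Determinants]\label{thm:det}
Let $K\subseteq L$ be infinite fields such that only finitely many intermediate fields have finite degree over $K$.
Let $r\ge1$, let $U\subseteq L^r$ be a finite-dimensional $K$-subspace that spans $L^r$ over $L$, and let
\[
\Lambda=\spn_K\{\det(u_1,\ldots,u_r): u_1,\ldots,u_r\in U\}\subseteq L .
\]
If no $a\in L\setminus K$ satisfies $a\Lambda\subseteq\Lambda$, then $\dim_K\Lambda\geq\dim_K U-r+1$.
\end{theorem}

We do not prove Conjecture~\ref{conj:ss} in full.
Our argument says nothing about non-representable matroids, or about a matroid representable only in characteristic $p$ when $G$ contains $\Z_p\times\Z_p$.

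It is natural to ask whether the algorithmic consequences of the conjecture also need representability.
Liu and Xu \cite{LX24} showed that, for finite $G$, the conjecture implies that every attainable weight is attained within $|G|-1$ exchanges of any given basis.
H\"orsch, Imolay, Mizutani, Oki and Schwarcz \cite{HIMOS24} proposed a more general statement.
For a finite set $\Phi\subseteq G$, call a basis $B$ \emph{$\Phi$-avoiding} if $w(B)\notin\Phi$.
Their \emph{Proximity Conjecture} asserts that if a $\Phi$-avoiding basis exists, then one exists within $|\Phi|$ exchanges of any basis.
We prove this for all matroids, even in the presence of costs.

\begin{theorem}[Proximity under Forbidden Weights]\label{thm:prox}
Let $\cM$ be any matroid, $G$ an abelian group, $w:[m]\to G$, $c\in\R^m$, and let $\Phi\subseteq G$ be finite.
Suppose that a $\Phi$-avoiding basis exists.
Then, for every basis $A$ of minimum cost, some basis $B$ of minimum cost among the $\Phi$-avoiding bases satisfies $|A\setminus B|\leq|\Phi|$.
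\end{theorem}

The case $c=0$ is the Proximity Conjecture.
The bound is tight: take $r$ disjoint parallel pairs, each with weights $0,1\in\Z$, let $c=0$, let $A$ be the basis of weight $0$, and let $\Phi=\{0,\ldots,r-1\}$.
The proof, in Section~\ref{sec:prox}, is combinatorial.
In place of the determinant \eqref{eq:gen}, it uses a product of $r$ polynomials whose exponents are all weights of cheap bases.
Section~\ref{sec:prox} also derives the resulting algorithms.

\subsection{Other Related Work}

Determinants were used to find bases of a given weight by Barahona and Pulleyblank \cite{BP87} and by Camerini, Galbiati and Maffioli \cite{CGM92}.
Hou, Leung and Xiang \cite{HLX02} proved an analogue of Kneser's theorem for products of two subspaces in a separable field extension, and Bachoc, Serra and Z\'emor \cite{BSZ18} removed the separability assumption.
The passage from groups to field extensions, and the use of finitely many intermediate fields, come from \cite{HLX02}.
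Products of two subspaces correspond to the case $U=U_1\oplus U_2\subseteq L^2$ of Theorem~\ref{thm:det}.
That theorem also resembles the classical inequality $h^0(\det\mathcal{E})\geq h^0(\mathcal{E})-r+1$ for a globally generated vector bundle $\mathcal{E}$ of rank $r$ on a curve.
Lemma~\ref{lem:rank} below goes back to Flanders \cite{Flanders62}.

The Proximity Conjecture was verified in several special cases in \cite{HIMOS24}, and for sparse paving matroids and for $|\Phi|\leq4$ by Garamv\"olgyi, Mizutani, Oki, Schwarcz and Yamaguchi \cite{GMOSY25}.
Eisenbrand, Rohwedder and W\k{e}grzycki \cite{ERW24} obtained weaker proximity bounds, and fixed-parameter algorithms, for exact and group constraints.
The idea of extracting a sumset from a matroid one basis element at a time is in the spirit of \cite{SS90}.

\section{Dimension of a Space of Determinants}\label{sec:det}

We first recall how a linear map of locally maximal rank reacts to a perturbation.

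\begin{lemma}\label{lem:rank}
Let $D,D':U\to\Lambda$ be linear maps between finite-dimensional spaces over an infinite field $K$.
If $\operatorname{rank}(D+\varepsilon D')\leq\operatorname{rank}D$ for all $\varepsilon\in K$, then $D'(\ker D)\subseteq\im D$.
\end{lemma}

\begin{proof}
Suppose that $Dv=0$ and $D'v\notin\im D$.
Choose $x_1,\ldots,x_\rho$ such that $Dx_1,\ldots,Dx_\rho$ is a basis of $\im D$.
The vectors
\[
(D+\varepsilon D')x_1,\;\ldots,\;(D+\varepsilon D')x_\rho,\;D'v
\]
are linearly independent for $\varepsilon=0$, and hence for all but finitely many $\varepsilon$.
For $\varepsilon\neq0$ they all lie in the image of $D+\varepsilon D'$, because $D'v=(D+\varepsilon D')(\varepsilon^{-1}v)$.
So this map has rank greater than $\rho$ for some $\varepsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
For $r=1$ we have $\Lambda=U$, so let $r\geq2$.
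By multilinearity, $\Lambda$ is finite-dimensional.
For $u=(u_1,\ldots,u_{r-1})\in U^{r-1}$ consider the $K$-linear map
\[
D_u:U\to\Lambda,\qquad D_u(x)=\det(u_1,\ldots,u_{r-1},x).
\]
Let $\rho$ be the largest rank of any $D_u$.
Since $U$ spans $L^r$, we have $\rho\geq1$.
It suffices to prove that $\rho\geq\dim_KU-r+1$.
Assume instead that $\rho\leq\dim_KU-r$.

\medskip\noindent\emph{Choosing a generic tuple.}
Let $K_1,\ldots,K_t$ be the intermediate fields other than $K$ that have finite degree over $K$.
By hypothesis, for each $j$ there is $b_j\in K_j$ with $b_j\Lambda\not\subseteq\Lambda$.
Choose a $K$-linear functional $\lambda_j:L\to K$ that vanishes on $\Lambda$ but not on $b_j\Lambda$.
The determinants span $\Lambda$, so
\[
P_j(u_1,\ldots,u_r)=\lambda_j\big(b_j\det(u_1,\ldots,u_r)\big)
\]
is a nonzero polynomial function on the $K$-space $U^r$.
Fix bases of $U$ and $\Lambda$, and let $P_0$ be a $\rho\times\rho$ minor of the matrix of $D_u$ that is nonzero for some $u$.
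It is also a nonzero polynomial function on $U^r$.
Since $K$ is infinite, there is a point $(u_1,\ldots,u_r)$ at which none of $P_0,P_1,\ldots,P_t$ vanishes.
Fix this point, and put $u=(u_1,\ldots,u_{r-1})$ and $T=\im D_u$.
Then $\dim_KT=\rho$, and because $D_u(u_r)\in T$,
\begin{equation}\label{eq:generic}
K_jT\not\subseteq\Lambda\qquad\text{for all } j=1,\ldots,t.
\end{equation}

\medskip\noindent\emph{Finding a symmetry of $T$.}
As $D_u\neq0$, the vectors $u_1,\ldots,u_{r-1}$ are linearly independent over $L$, and $\ker D_u$ consists of the vectors of $U$ in their $L$-span.
This kernel has dimension $\dim_KU-\rho\geq r$ over $K$, so it is larger than their $K$-span.
Hence there is a vector
\[
v=a_1u_1+\cdots+a_{r-1}u_{r-1}\in\ker D_u,\qquad a_1,\ldots,a_{r-1}\in L,
\]
with $a_i\notin K$ for some $i$.

Take any $y\in U$, and replace $u_i$ by $u_i+\varepsilon y$ with $\varepsilon\in K$.
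This turns $D_u$ into $D_u+\varepsilon D'$, where
\[
D'(x)=\det(u_1,\ldots,u_{i-1},y,u_{i+1},\ldots,u_{r-1},x).
\]
All of these maps have rank at most $\rho$, so Lemma~\ref{lem:rank} gives $D'(v)\in T$.
When we expand $D'(v)$ in its last column, every term except the $i$th has a repeated column.
Therefore
\[
D'(v)=a_i\det(u_1,\ldots,u_{i-1},y,u_{i+1},\ldots,u_{r-1},u_i)=-a_iD_u(y).
\]
Since $y$ was arbitrary, $a_iT\subseteq T$.

It follows that $K[a_i]\,T\subseteq T$.
The space $T$ is nonzero and finite-dimensional, so the domain $K[a_i]$ is finite-dimensional over $K$, and is therefore a field.
It differs from $K$, so it equals some $K_j$.
Then $K_jT\subseteq T\subseteq\Lambda$, contradicting \eqref{eq:generic}.
\end{proof}

\section{Weights of Bases in Linear Matroids}\label{sec:linear}

To apply Theorem~\ref{thm:det}, we need a field in which the monomials $z^g$ of \eqref{eq:gen} live.
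Let $\F$ be an infinite field, and let
\[
G=\Z_{n_1}\times\cdots\times\Z_{n_t}\times\Z^{s-t},\qquad n_1\mid n_2\mid\cdots\mid n_t,
\]
be a finitely generated abelian group.
With indeterminates $z_1,\ldots,z_s$, define
\[
L=\F(z_1,\ldots,z_s),\qquad K=\F(z_1^{n_1},\ldots,z_t^{n_t}).
\]
Represent $g\in G$ by the vector $(g_1,\ldots,g_s)\in\Z^s$ with $0\leq g_i<n_i$ for $i\leq t$, and put $z^g=\prod_iz_i^{g_i}$.
For $S\subseteq G$ let $\Lambda_S=\spn_K\{z^g:g\in S\}$.

\begin{fact}\label{fact:field}
The extension $K\subseteq L$ has the following properties.
\begin{enumerate}
\item For $g,h\in G$, the product $z^gz^h$ is a nonzero $K$-multiple of $z^{g+h}$.
\item The monomials $z^g$, for $g\in G$, are linearly independent over $K$.
\item If $S\subseteq G$ is finite and nonempty, $a\in L$, and $a\Lambda_S\subseteq\Lambda_S$, then $a\in\Lambda_{\stab(S)}$.
\item Suppose that $\F$ has characteristic $0$, or has characteristic $p$ and $G$ does not contain $\Z_p\times\Z_p$. Then only finitely many intermediate fields have finite degree over $K$.
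\end{enumerate}
\end{fact}

\begin{proof}
Item 1 holds because $z_i^{n_i}\in K$ for $i\leq t$.

For item 2, clear the denominators in a linear relation, so that its coefficients are polynomials in $z_1^{n_1},\ldots,z_t^{n_t}$.
Terms belonging to different $g$ then involve disjoint sets of Laurent monomials, so all coefficients vanish.

For item 3, fix $g_0\in S$.
From $az^{g_0}\in\Lambda_S$ and item 1, we see that $a$ is a finite sum $\sum_h\alpha_hz^h$ with $\alpha_h\in K$.
For each $g\in S$ we have $az^g\in\Lambda_S$.
By items 1 and 2, this forces $h+g\in S$ whenever $\alpha_h\neq0$.
Thus $h+S\subseteq S$ for every such $h$, and equality holds because $S$ is finite.

For item 4, let $L_0=\F(z_1,\ldots,z_t)$.
The extension $L/L_0$ is purely transcendental, so every element of $L$ that is algebraic over $K$ lies in $L_0$.
By hypothesis the characteristic divides none of $n_1,\ldots,n_{t-1}$, so $z_1,\ldots,z_{t-1}$ are separable over $K$.
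The primitive element theorem states that a finite extension is simple if all but at most one of its generators are separable.
Hence $L_0/K$ is simple.
By Steinitz's theorem, a simple algebraic extension has only finitely many intermediate fields.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r=0$, both sides of \eqref{eq:ss} equal $1$, so let $r\geq1$.
Replacing $\F$ by an extension, we may assume that it is infinite.
The subgroup generated by the weights contains $H$, since $H\subseteq w(\cM)-w(\cM)$.
Replacing $G$ by this subgroup changes neither side of \eqref{eq:ss}, so we may assume that $G$ is finitely generated.
Let $K\subseteq L$ be the fields constructed above.

We begin with the case $H=\{0\}$.
Let $v_1,\ldots,v_m\in\F^r$ represent $\cM$, and set
\[
U=\spn_K\{z^{w(e)}v_e:e\in[m]\}\subseteq L^r .
\]
These are the vectors that can occur as columns of $V^\top ZX$ when $X$ has entries in $K$.
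The space $U$ spans $L^r$ over $L$.
Applying Fact~\ref{fact:field}(2) in each coordinate shows that $U$ is the direct sum of the spaces $z^g\spn_K\{v_e:e\in E_g\}$.
Rank does not change under field extension, so
\[
\dim_KU=\sum_{g\in G}\rk(E_g).
\]

By multilinearity, the space $\Lambda$ of Theorem~\ref{thm:det} is spanned by the elements
\[
\det(V_B)\prod_{e\in B}z^{w(e)},\qquad B\subseteq[m],\ |B|=r.
\]
Such an element is a nonzero $K$-multiple of $z^{w(B)}$ if $B$ is a basis, and is zero otherwise.
Hence $\Lambda=\Lambda_{w(\cM)}$, and $\dim_K\Lambda=|w(\cM)|$.
By Fact~\ref{fact:field}(3), every $a\in L$ with $a\Lambda\subseteq\Lambda$ lies in $\Lambda_{\{0\}}=K$.
Together with Fact~\ref{fact:field}(4), this verifies the hypotheses of Theorem~\ref{thm:det}.
We conclude that
\[
|w(\cM)|\;\geq\;\sum_{g\in G}\rk(E_g)-r+1 ,
\]
which is \eqref{eq:ss} for $H=\{0\}$.

For general $H$, let $\bar w$ be the composition of $w$ with the quotient map $G\to G/H$.
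The set $\bar w(\cM)$ has trivial stabilizer and has $|w(\cM)|/|H|$ elements.
Since $H$ is finite, the torsion subgroup of $G/H$ is a quotient of the torsion subgroup of $G$.
In characteristic $p$, the hypothesis on $G$ says that the Sylow $p$-subgroup of its torsion subgroup is cyclic, and this property passes to quotients.
So the first case applies to $\bar w$, and gives
\[
\frac{|w(\cM)|}{|H|}\;\geq\;\sum_{Q\in G/H}\rk(E_Q)-r+1. \qedhere
\]
\end{proof}

\section{Spanning Trees, Residues and Sumsets}\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
The graphic matroid is represented over $\R$ by a signed incidence matrix.
It has rank $r=n-1$, and $\rk(E_Q)=n-\kappa(Q)$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

The next consequence is a sufficient condition for every congruence constraint to be satisfiable.

\begin{corollary}
Let $\cM$ be representable over some field and let $w:[m]\to\Z_n$.
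Suppose that, for every divisor $d>1$ of $n$,
\[
\sum_{j=0}^{d-1}\rk\{e: w(e)\equiv j \ (\mathrm{mod}\ d)\}\;\geq\;r+d-1 .
\]
Then every element of $\Z_n$ is the weight of a basis.
\end{corollary}

\begin{proof}
Let $d$ be the index of $H=\stab(w(\cM))$ in $\Z_n$.
If $d=1$, then $w(\cM)=\Z_n$.
If $d>1$, then Theorem~\ref{thm:main} gives $|w(\cM)|\geq|H|\,d=n$.
\end{proof}

Finally, we indicate how the earlier addition theorems fit in.
Let $A_1,\ldots,A_k\subseteq G$ be finite and nonempty, and let $1\le r\leq k$.
For each pair $(i,a)$ with $a\in A_i$, take an element of weight $a$ represented by the vector $(1,i,\ldots,i^{r-1})\in\R^r$.
Then $w(\cM)$ is the set of sums of $r$ elements taken from distinct sets $A_i$, and
\[
\rk(E_Q)=\min\big\{r,\;|\{i:A_i\cap Q\neq\emptyset\}|\big\}.
\]
For this matroid, \eqref{eq:ss} is the main theorem of \cite{DGM09}.
For $r=k=2$ it is Kneser's theorem.

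\section{Proximity for Arbitrary Matroids}\label{sec:prox}

This section makes no assumption of representability.
We write $\cl$ for the closure operator of the matroid, and use two classical results.

\begin{fact}[Rado \cite{Rado42}]\label{fact:rado}
Let $X_1,\ldots,X_r$ be sets of elements of a matroid such that $\rk\big(\bigcup_{i\in I}X_i\big)\geq|I|$ for all $I\subseteq[r]$.
Then there are distinct elements $x_i\in X_i$ that form an independent set.
\end{fact}

\begin{fact}[Scherk \cite{Scherk55}]\label{fact:scherk}
Let $X$ and $Y$ be finite subsets of an abelian group, both containing $0$.
If $x+y=0$ with $x\in X$ and $y\in Y$ holds only for $x=y=0$, then $|X+Y|\geq|X|+|Y|-1$.
\end{fact}

Fix an ordered basis $B=\{e_1,\ldots,e_r\}$, and let $B_i=\{e_1,\ldots,e_i\}$, with $B_0=\emptyset$.
We say that a set $X$ \emph{captures} the index $i$ if $e_i\in\cl(X\cup B_{i-1})$.
If $X$ captures $i$, then so does every superset of $X$.

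\begin{lemma}\label{lem:capture}
Every set $X$ captures exactly $\rk(X)$ indices.
Moreover, if $X_i$ captures $i$ for each $i\in[r]$, then there is a basis $\{x_1,\ldots,x_r\}$ with $x_i\in X_i$ for all $i$.
\end{lemma}

\begin{proof}
The difference $\rk(X\cup B_i)-\rk(X\cup B_{i-1})$ is $0$ if $X$ captures $i$, and is $1$ otherwise.
These differences sum to $r-\rk(X)$, which proves the first claim.
For the second, the set $\bigcup_{i\in I}X_i$ captures every index in $I$.
So its rank is at least $|I|$, and Fact~\ref{fact:rado} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prox}]
Among the cheapest $\Phi$-avoiding bases, choose $B$ with $|A\setminus B|$ as small as possible.
Delete the elements outside $A\cup B$, contract $A\cap B$, and replace $\Phi$ by $\Phi-w(A\cap B)$.
We keep the same notation for the resulting instance.
Its ground set is the disjoint union of the bases $A$ and $B$, the basis $A$ still has minimum cost, and $w(B)\notin\Phi$.
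We must show that its rank $r$ is at most $|\Phi|$.
Every basis other than $B$ meets $A$, and is therefore closer to $A$ than $B$ is.
By the choice of $B$,
\begin{equation}\label{eq:unique}
\text{every basis } B'\neq B \text{ with } c(B')\leq c(B) \text{ has } w(B')\in\Phi .
\end{equation}

Order $B=\{e_1,\ldots,e_r\}$ by nondecreasing cost.
For $g\in G$ and $i\in[r]$, define
\[
A_g=A\cap E_g,\qquad A_{g,i}=\{a\in A_g:c_a\leq c_{e_i}\},\qquad T_i=\{g\in G:A_g\text{ captures } i\}.
\]
The sets $A_g$ are independent and partition $A$.
Hence Lemma~\ref{lem:capture} gives
\begin{equation}\label{eq:count}
\sum_{i=1}^r|T_i|=\sum_{g\in G}|A_g|=r .
\end{equation}

\medskip\noindent\emph{Cheap elements suffice.}
We claim that $A_{g,i}$ captures $i$ whenever $g\in T_i$.
Let $A^-=\{a\in A:c_a\leq c_{e_i}\}$.
Since $A$ has minimum cost, $A^-$ spans every element of cost at most $c_{e_i}$; in particular $B_i\subseteq\cl(A^-)$.
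As $g\in T_i$, there is a circuit $C$ with $e_i\in C\subseteq A_g\cup B_i$.
If $C$ contained an element $a\in A\setminus A^-$, then
\[
a\in\cl(C\setminus\{a\})\subseteq\cl(A\setminus\{a\}),
\]
contradicting the independence of $A$.
Thus $C\subseteq A_{g,i}\cup B_i$, which proves the claim.

\medskip\noindent\emph{A product of attainable weights.}
Consider the formal product
\[
\prod_{i=1}^r\Big(z^{w(e_i)}+\sum_{g\in T_i}z^g\Big),
\]
and select one term from each factor.
Put $X_i=\{e_i\}$ if the first term of the $i$th factor is selected, and put $X_i=A_{g,i}$ if the term of $g\in T_i$ is selected.
In both cases $X_i$ captures $i$, and all elements of $X_i$ cost at most $c_{e_i}$.
By Lemma~\ref{lem:capture}, there is a basis $B'$ with $c(B')\leq c(B)$ whose weight is the sum of the selected exponents.
Unless the first term is selected in every factor, $B'$ contains an element of $A$.
In that case \eqref{eq:unique} gives $w(B')\in\Phi$, and in particular $w(B')\neq w(B)$.

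Applying this to selections that differ from the first terms in a single factor, we get $w(e_i)\notin T_i$.
So the set
\[
Y_i=\{0\}\cup\{g-w(e_i):g\in T_i\}
\]
has $|T_i|+1$ elements.
Applying it to all selections, we get two further facts.
First, $y_1+\cdots+y_r=0$ with $y_i\in Y_i$ holds only if every $y_i$ is zero.
Second, every nonzero element of $Y_1+\cdots+Y_r$ lies in $\Phi-w(B)$.

By the first fact, Fact~\ref{fact:scherk} applies to $Y_1+\cdots+Y_{i-1}$ and $Y_i$ for each $i$.
Using the second fact and \eqref{eq:count}, we obtain
\[
|\Phi|+1\;\geq\;|Y_1+\cdots+Y_r|\;\geq\;1+\sum_{i=1}^r\big(|Y_i|-1\big)\;=\;r+1. \qedhere
\]
\end{proof}

We finish with the algorithmic consequences.
The second one uses the reduction of Liu and Xu \cite{LX24}, which now applies to all finite abelian groups and allows costs.

\begin{corollary}
Let $\cM$ be given by an independence oracle.
\begin{enumerate}
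\item A cheapest $\Phi$-avoiding basis can be found, or shown not to exist, with $m^{2|\Phi|+O(1)}$ oracle calls, arithmetic operations and group operations.
\item If $G$ is finite, the problem of finding a cheapest basis of a given weight $g$ reduces to at most $16^{|G|}$ instances of weighted matroid intersection.
\end{enumerate}
\end{corollary}

\begin{proof}
Compute a cheapest basis $A$ by the greedy algorithm.
For item 1, examine all bases $B$ with $|A\setminus B|\leq|\Phi|$; by Theorem~\ref{thm:prox} this suffices.

For item 2, take $\Phi=G\setminus\{g\}$.
By Theorem~\ref{thm:prox}, the multiset of weights of the elements of some optimal basis arises from that of $A$ by removing at most $|G|-1$ members and adding as many.
There are $\binom{2|G|-1}{|G|}\leq4^{|G|}$ choices for the removed multiset, and as many for the added one.
For each resulting multiset with sum $g$, the bases having that multiset of weights are the common bases of $\cM$ and a partition matroid.
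\end{proof}

\begin{thebibliography}{GMOSY25}

\bibitem[BP87]{BP87}
F.~Barahona and W.~R. Pulleyblank.
Exact arborescences, matchings and cycles.
\emph{Discrete Applied Mathematics}, 16, 1987.

\bibitem[BSZ18]{BSZ18}
C.~Bachoc, O.~Serra, and G.~Z\'emor.
Revisiting Kneser's theorem for field extensions.
\emph{Combinatorica}, 38, 2018.

\bibitem[CDKSV17]{CDKSV17}
L.~E. Celis, A.~Deshpande, T.~Kathuria, D.~Straszak, and N.~K. Vishnoi.
On the complexity of constrained determinantal point processes.
In \emph{APPROX/RANDOM}, 2017.

\bibitem[CGM92]{CGM92}
P.~M. Camerini, G.~Galbiati, and F.~Maffioli.
Random pseudo-polynomial algorithms for exact matroid problems.
\emph{Journal of Algorithms}, 13, 1992.

\bibitem[DGM09]{DGM09}
M.~DeVos, L.~Goddyn, and B.~Mohar.
A generalization of Kneser's addition theorem.
\emph{Advances in Mathematics}, 220, 2009.

\bibitem[ERW24]{ERW24}
F.~Eisenbrand, L.~Rohwedder, and K.~W\k{e}grzycki.
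Sensitivity, proximity and FPT algorithms for exact matroid problems.
In \emph{FOCS}, 2024.

\bibitem[FK92]{FK92}
Z.~F\"uredi and D.~J. Kleitman.
On zero-trees.
\emph{Journal of Graph Theory}, 16, 1992.

\bibitem[Fla62]{Flanders62}
H.~Flanders.
On spaces of linear transformations with bounded rank.
\emph{Journal of the London Mathematical Society}, 37, 1962.

\bibitem[GMOSY25]{GMOSY25}
D.~Garamv\"olgyi, R.~Mizutani, T.~Oki, T.~Schwarcz, and Y.~Yamaguchi.
Towards the proximity conjecture on group-labeled matroids.
In \emph{ICALP}, 2025.

\bibitem[HIMOS24]{HIMOS24}
F.~H\"orsch, A.~Imolay, R.~Mizutani, T.~Oki, and T.~Schwarcz.
Problems on group-labeled matroid bases.
In \emph{ICALP}, 2024.

\bibitem[HLX02]{HLX02}
X.-D. Hou, K.~H. Leung, and Q.~Xiang.
A generalization of an addition theorem of Kneser.
\emph{Journal of Number Theory}, 97, 2002.

\bibitem[Kne53]{Kneser53}
M.~Kneser.
Absch\"atzung der asymptotischen Dichte von Summenmengen.
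\emph{Mathematische Zeitschrift}, 58, 1953.

\bibitem[LX24]{LX24}
S.~Liu and C.~Xu.
On the congruency-constrained matroid base.
In \emph{IPCO}, 2024.

\bibitem[NNSZ23]{NNSZ23}
M.~N\"agele, C.~N\"obel, R.~Santiago, and R.~Zenklusen.
Advances on strictly $\Delta$-modular IPs.
arXiv:2302.07029, 2023.

\bibitem[Rad42]{Rado42}
R.~Rado.
A theorem on independence relations.
\emph{Quarterly Journal of Mathematics}, 13, 1942.

\bibitem[Sch55]{Scherk55}
P.~Scherk.
Distinct elements in a set of sums.
\emph{American Mathematical Monthly}, 62, 1955.

\bibitem[SS90]{SS90}
A.~Schrijver and P.~D. Seymour.
Spanning trees of different weights.
In \emph{Polyhedral Combinatorics}, DIMACS Series, vol.~1. American Mathematical Society, 1990.

\end{thebibliography}

\end{document}
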